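# Every solution of the Benilov–O'Brien–Sazonov equation is global

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $u_t=\varepsilon(\sin x\,u_x)_x+u_x$, $0<\varepsilon<2$, models a liquid film in a rotating cylinder. It was proposed as a system whose normal modes are all neutrally stable but whose solutions can explode in finite time. We prove that every square-integrable solution on an arbitrarily short time interval extends to all times, and that finite-energy solutions are bounded and almost periodic. We determine all solutions and all admissible initial data in terms of Weir's self-adjoint operator. Solutions that are merely continuous can become unbounded in finite time if and only if $\varepsilon$ is irrational. For diffusion coefficients without symmetry, we give necessary and sufficient conditions for explosion and for a purely imaginary spectrum.

## 1. Introduction

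We study
$$u_t=Hu:=(a\,u_x)_x+u_x,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}$$
The *BOS equation* is the case $a=\varepsilon\sin x$, $0<\varepsilon<2$. Benilov, O'Brien and Sazonov [BOS] found numerically and by formal asymptotics that all its frequencies are real. They also argued that it has solutions which "explode", and presented this coexistence as a new type of instability.

### Previous results

The claim about the frequencies has been proved. Davies [D] showed that the resolvent is compact. Weir [W1, W2] showed that the eigenvalues are $i\lambda_n$, $n\in\mathbb Z$, with $\lambda_{-n}=-\lambda_n$ real and increasing in $n$. He identified the numbers $2\lambda_n/\varepsilon$, $n\ge1$, with the eigenvalues of the positive self-adjoint operator
$$Lg=-w^{-1}\big(r(1-r^2)\,w\,g'\big)',\qquad w(r)=\frac1r\Big(\frac{1-r}{1+r}\Big)^{1/\varepsilon},$$
in $L^2_w=L^2((0,1),w\,dr)$. He deduced that $\lambda_n\sim\varepsilon\pi^2n^2/(2\beta^2)$, where $\beta=\int_0^1(r-r^3)^{-1/2}dr$.

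Chugunova, Karabash and Pyatkov [CKP] proved that the eigenfunctions are complete but are not a Riesz basis, and that insufficiently smooth data admit no solution. For coefficients that are both odd and $\pi$-antiperiodic, Boulton, Levitin and Marletta [BLM1, BLM2] proved that the spectrum is imaginary. Boulton, Marletta and Rule [BMR] proved simplicity of the eigenvalues in that class and extended the negative results of [CKP] to it.

The solutions exhibited in [CKP, BMR] are finite sums of modes. Chugunova and Pelinovsky [CP, §5] state the analysis of the Cauchy problem as an open problem. To my knowledge, it has not been determined which data admit solutions, or whether a solution can exist for a while and then explode.

### New results

A *solution* on an open interval $I$ is a function $u\in L^2_{\rm loc}(I\times\mathbb T)$ satisfying (1) in distributions. Nothing is assumed at the ends of $I$. Throughout, $J$ is a nonempty bounded open interval, $\|\cdot\|$ is the $L^2(\mathbb T)$ norm, and $\asymp$ means equality up to positive constant factors.

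Theorems 1–3 concern the BOS equation. Let $e_n$ be a unit eigenfunction for $i\lambda_n$, and let $P_n$ be the Riesz projection.

**Theorem 1.**

(a) *Every solution on any interval extends uniquely to a solution on $\mathbb R$. The solutions are exactly the series*
$$u(t)=\sum_{n\in\mathbb Z}c_ne^{i\lambda_nt}e_n,\qquad (c_n)\in\ell^2, \tag{2}$$
*and $\|u\|_{L^2(J\times\mathbb T)}\asymp\|(c_n)\|_{\ell^2}$, with constants depending only on $\varepsilon$ and $|J|$. The series converges absolutely in $L^1(\mathbb T)$, uniformly in $t$, and $u(0)$ determines $u$.*

(b) *Suppose $u$ has finite energy, meaning that $u\in L^2(J;H^1)$ for some $J$. Then (2) converges absolutely and uniformly on $\mathbb R\times\mathbb T$. Thus $u$ is almost periodic in $t$, and*
$$\sup_{\mathbb R\times\mathbb T}|u|\le C(\varepsilon,|J|)\,\|u\|_{L^2(J;H^1)}.$$

(c) *There is a real constant $d$ such that, as $n\to+\infty$,*
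$$\lambda_n=\frac{\varepsilon\pi^2}{2\beta^2}\Big(n+\frac1{2\varepsilon}\Big)^2+d+O(n^{-1}),\qquad \|P_n\|\asymp n^{-1-2/\varepsilon}e^{\pi n}. \tag{3}$$

So no finite-energy solution explodes. The constants depend on $\varepsilon$, and large but finite transient growth is not excluded.

Part (c) gives the rate of the divergence of $\|P_n\|$ observed numerically in [D]. In particular the $e_n$ are not a Schauder basis. I have not been able to compare (c) with the spectral analysis in [CV], and I make no priority claim for that part.

The next theorem turns Weir's correspondence of eigenvalues into a correspondence of dynamics. Put
$$(Sg)(x)=\int_0^1\frac{re^{ix}}{1+re^{ix}}\,g(r)w(r)\,dr,$$
and let $\mathcal X$ be the completion of $L^2_w$ in the norm $\|L^{-1/4-1/(2\varepsilon)}g\|_w$.

**Theorem 2.** *The map $S$ extends continuously from $\mathcal X$ to the holomorphic functions on the strip $|\operatorname{Re}x|<\pi$. The solutions of the BOS equation are exactly the functions given on $(-\pi,\pi)$ by*
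$$u(t)=c+Se^{i\varepsilon tL/2}g_++\overline{Se^{i\varepsilon tL/2}g_-},\qquad c\in\mathbb C,\quad g_\pm\in\mathcal X, \tag{4}$$
*and $\|u\|_{L^2(J\times\mathbb T)}\asymp|c|+\|g_+\|_{\mathcal X}+\|g_-\|_{\mathcal X}$.*

Thus the Cauchy problem $u(0)=f$ is solvable for some positive time if and only if $f=c+Sg_++\overline{Sg_-}$. On this space of data the evolution is a unitary group. Every solution is analytic on $\mathbb T\setminus\{\pi\}$, and is bounded on compact subsets of it uniformly in $t\in\mathbb R$.

At $x=\pi$, solutions of infinite energy can focus. Whether they do is an arithmetic question.

**Theorem 3.** *Let $X$ be $L^2(\mathbb T)$ or $C(\mathbb T)$.*

(a) *If $\varepsilon$ is rational, every solution belonging to $C(J;X)$ for some $J$ belongs to $C(\mathbb R;X)$.*

(b) *If $\varepsilon$ is irrational, there is a solution in $C(\mathbb R\setminus\{0\};X)$ with $\limsup_{t\uparrow0}\|u(t)\|_X=\infty$.*

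Finally we drop all symmetry and assume only:

**(A)** $a\in C^\infty(\mathbb T)$ is positive on $(0,\pi)$ and negative on $(-\pi,0)$, with $a'(0)=1/\nu$ and $a'(\pi)=-1/\mu$, where $\nu,\mu\in(\frac12,\infty)$.

Define
$$\ell_\pm=\int_0^\pi\frac{dx}{\sqrt{|a(\pm x)|}},\qquad \kappa={\rm p.v.}\!\int_{\mathbb T}\frac{dx}{a},\qquad \gamma=\frac{\nu+\mu}4 .$$
Call $a$ *explosive* if $\ell_->\ell_+$, or if $\ell_-=\ell_+$ and $\kappa>0$.

Let $\Sigma_\pm$ be the set of $\xi>0$ for which $(av')'+v'=\mp\xi v$ has a nonzero solution between $0$ and $\pm\pi$ that is bounded at $0$ and vanishes at $\pm\pi$.

**Theorem 4.** *Assume* (A).

(a) *The root vectors of $H$ are complete. Apart from finitely many points, the spectrum consists of algebraically simple eigenvalues $z_n$ and $z_{-n}=\bar z_n$, $n\ge N$, where*
$$z_n=\Big(\frac{2\pi i(n+\gamma)+\kappa/2}{\ell_++i\ell_-}\Big)^2+{\rm const}+O(n^{-1}). \tag{5}$$

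(b) *If $a$ is not explosive, then $s_H=\sup\operatorname{Re}\operatorname{Spec}H$ is finite. Every solution on $(t_-,t_+)$ extends uniquely to $(t_-,\infty)$, and $\|u\|_{L^2((t,t+1)\times\mathbb T)}=O(t^me^{s_Ht})$ as $t\to\infty$, for some $m$.*

(c) *If $a$ is explosive, then $s_H=\infty$. There is a solution in $C^\infty((-\infty,0);H^1)$ with $\limsup_{t\uparrow0}\|u(t)\|=\infty$ which has no extension past $t=0$.*

(d) *The spectrum is purely imaginary if and only if $\Sigma_+=\Sigma_-$. All eigenvalues are then algebraically simple. This holds if $a$ is odd, and also if $a$ is $\pi$-antiperiodic.*

In this class, therefore, solutions can cease to exist only when there are arbitrarily unstable modes. The BOS equation lies on the threshold: for $|\eta|<1$, the coefficient $\varepsilon\sin x\,(1+\eta\sin x)$ is explosive exactly when $\eta>0$.

**Method.** Although $\|P_n\|$ grows exponentially, $P_nu(t)$ can be recovered from a *solution* by averaging over an arbitrarily short time. For the BOS equation the weights are bounded uniformly in $n$ (Lemma 7). This is the idea behind the gap inequalities of Ingham and Kahane [I, K] and the moment method [FR].

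Theorem 3 is related to the Talbot effect [PO] and to dispersive blow-up [BS]. Craik [Cr] had associated the singularities of [BOS] with phase synchronization of short waves.

## 2. The resolvent

We assume (A) and give $H$ the domain $\{u\in L^2:Hu\in L^2\}$. Two reflections preserve (A).

- The map $x\mapsto-x$ turns $-H$ into the operator with coefficient $\check a(x)=-a(-x)$.
- The map $x\mapsto\pi-x$ turns $H^\dagger v=(av')'-v'$ into the operator with coefficient $\tilde a(x)=a(\pi-x)$. It exchanges $\nu$ and $\mu$.

On $0<|x|<\pi$ define $\rho$ by $\rho'=\rho/a$ and $\rho\sim|x|^\nu$ as $x\to0$. On each arc $\rho$ increases with $|x|$. As $x\to\pm\pi$ we have $\rho\sim R_\pm(\pi-|x|)^{-\mu}$, and $\kappa=\log(R_+/R_-)$. As in [CKP, BMR], consider the Volterra operator
$$(Vf)(x)=\int_0^x\Big(1-\frac{\rho(y)}{\rho(x)}\Big)f(y)\,dy\qquad\text{on }L^2(-\pi,\pi).$$
Its kernel has modulus at most $1$, so $(1-zV)^{-1}$ is entire in $z$.

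**Lemma 1.** *For $u,f\in L^2$, the equation $Hu=f$ holds if and only if $\int f=0$ and $u-Vf$ is constant. The domain of $H$ is $\{u\in H^1(\mathbb T):au'\in H^1(\mathbb T)\}$, and $\|u'\|\le C\|Hu\|$. Moreover $H^*=H^\dagger$ on the same domain, and $C^\infty(\mathbb T)$ is a core for $H$ and $H^*$.*

*Proof.* We have $(Vf)'=(a\rho)^{-1}\int_0^x\rho f$. Near $0$ this is dominated by the average of $|f|$ between $0$ and $x$. In terms of the distance $\delta$ to $\pm\pi$, it is dominated near $\pm\pi$ by $\delta^{\mu-1}\int_\delta^\pi t^{-\mu}|f|\,dt$. Since $\mu>\frac12$, Hardy's inequalities show that $V:L^2\to H^1(-\pi,\pi)$ is bounded.

Also $a(Vf)'+Vf=\int_0^xf$. Hence $a(Vf)'$ is continuous, and it vanishes at $0,\pm\pi$ because $(Vf)'\in L^2$. In particular $Vf(\pm\pi)=\int_0^{\pm\pi}f$. If $\int f=0$, then $Vf$ is periodic and $HVf=f$.

Conversely, let $Hu=f$. Then $\int f=0$, and $v=u-Vf$ satisfies $av'+v=c$ for a constant $c$. On each arc $v-c$ is a multiple of $1/\rho$, which is not in $L^2$. So $v=c$.

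By reflection, the maximal operator $H^\dagger$ has the same domain. Integration by parts gives $H^\dagger\subset H^*$. Since $H$ is by definition the adjoint of $H^\dagger|_{C^\infty}$, the operator $H^*$ is the closure of $H^\dagger|_{C^\infty}$. This proves the claims about $H^*$. Reflecting again gives the core for $H$. ∎

Let $V^t$ be the transpose of $V$ for the bilinear form $\int fg$. Put
$$\phi(\cdot,z)=(1-zV)^{-1}1,\qquad \psi(\cdot,z)=(1-zV^t)^{-1}1 .$$
On each arc $H\phi=z\phi$, and $\phi(0)=1$. The reflection $x\mapsto\pi-x$ turns $V^t$ into the operator $V$ of $\tilde a$, so $\psi$ is the reflected function $\phi$ of $\tilde a$. Thus $H^\dagger\psi=z\psi$ on each arc, and $\psi(\pm\pi)=1$.

The expression $a(\phi'\psi-\phi\psi')+\phi\psi$ is constant on each arc. Evaluating it at the ends gives
$$a(\phi'\psi-\phi\psi')+\phi\psi=\phi(\pm\pi,z)=\psi(0\pm,z)\qquad(0<\pm x<\pi). \tag{6}$$
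Define
$$\Phi_\pm(z)=\phi(\pm\pi,\pm z),\qquad D(z)=\Phi_+(z)-\Phi_-(-z)=z\int_{-\pi}^\pi\phi\,dx .$$
Then $\Phi_-$ is the function $\Phi_+$ of $\check a$. By (6), $a$ and $\tilde a$ have the same $\Phi_\pm$.

By Lemma 1, $(z-H)u=f$ means that $u=c+V(zu-f)$ and $\int(zu-f)=0$. Solving for $u$ and $c$ gives
$$(z-H)^{-1}f=\frac{\phi(\cdot,z)}{D(z)}\int f\psi(\cdot,z)\,dx-(1-zV)^{-1}Vf . \tag{7}$$
So the spectrum is the zero set of $D$. A simple zero $z$ is an algebraically simple eigenvalue, with Riesz projection
$$Pf=\frac{\phi(\cdot,z)}{D'(z)}\int f\psi(\cdot,z)\,dx . \tag{8}$$

## 3. Asymptotics

In this section $\operatorname{Re}k\ge0$ and $|k|$ is large. A *proper sector* is a set $|\arg k|\le\frac\pi2-\delta$ with $\delta>0$. Put $\omega(s)=s/(1+|k|s)$. The first lemma is classical; compare [O, Ch. 12].

**Lemma 2.** *Let $\alpha>0$ and $q\in C^\infty[0,b]$. Let $y$ solve*
$$y''=\big(k^2+(\alpha^2-\tfrac14)s^{-2}+q\big)y,\qquad y\sim s^{\alpha+1/2}\quad(s\to0).$$
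*Put $y_0=\Gamma(\alpha+1)(2/k)^\alpha\sqrt s\,I_\alpha(ks)$ and $B(s)=\omega(s)^{\alpha+1/2}e^{s\operatorname{Re}k}$. Then $|y_0|\le CB$ and $|y-y_0|\le CB/|k|$ on $(0,b]$. At each fixed $s>0$, $|y'|\le C|k|B$.*

*In a proper sector, $|y|\asymp B$ on $(0,b]$. For fixed $s>0$ and $j=0,1$,*
$$y^{(j)}(s)=C_\alpha k^{j-\alpha-1/2}e^{ks}\big(1+c_j(s)k^{-1}+O(k^{-2})\big),$$
*where $C_\alpha>0$ depends only on $\alpha$.*

*Proof.* We have $y=y_0+\mathcal Gy$, where
$$\mathcal Gy(s)=\int_0^s\sqrt{st}\,\big[I_\alpha(ks)K_\alpha(kt)-K_\alpha(ks)I_\alpha(kt)\big]q(t)y(t)\,dt .$$
The standard Bessel bounds in the closed right half-plane are
$$\sqrt s\,|I_\alpha(ks)|\le C|k|^\alpha B(s),\qquad \sqrt s\,|K_\alpha(ks)|\le C|k|^{-\alpha}\omega(s)/B(s).$$
So the kernel of $\mathcal G$ is $O(\omega(t)B(s)/B(t))$, and $\mathcal G$ has norm $O(1/|k|)$ for the norm $\sup|y|/B$. Differentiation at fixed $s>0$ costs a factor $O(|k|)$. This proves the upper bounds.

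In a proper sector $I_\alpha$ has no zeros other than the origin. Its asymptotics at $0$ and $\infty$ give $|y_0|\asymp B$, and hence $|y|\asymp B$. There we also have $\zeta I_\alpha(\zeta)K_\alpha(\zeta)=\frac12+O((1+|\zeta|)^{-2})$. At fixed $s$, the first term of $\mathcal Gy_0$ is therefore
$$y_0(s)\Big(\frac1{2k}\int_0^sq+O(k^{-2})\Big).$$
The second term is $O(B/|k|^2)$, because $\int_0^st|I_\alpha(kt)|^2dt=O(|k|^{-2}e^{2s\operatorname{Re}k})$. The higher iterates also sum to $O(B/|k|^2)$. The same computation applies to $y'$. Inserting the large-argument expansions of $I_\alpha$ and $I_\alpha'$ completes the proof. ∎

**Lemma 3.** *We have $|\Phi_\pm(k^2)|\le C|k|^{-\nu-\mu}e^{\ell_\pm\operatorname{Re}k}$, and*
$$\Phi_\pm(z)=\prod_{\xi\in\Sigma_\pm}(1+z/\xi). \tag{9}$$
*In a proper sector, with $C_{\nu,\mu}>0$ depending only on $\nu,\mu$,*
$$\Phi_\pm(k^2)=C_{\nu,\mu}R_\pm^{-1/2}k^{-\nu-\mu}e^{\ell_\pm k}\big(1+c_\pm k^{-1}+O(k^{-2})\big), \tag{10}$$
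$$|\phi(\pm x,\pm k^2)|\le C|\Phi_\pm(k^2)|\,e^{-c|k|\sqrt{\pi-x}}\qquad(0\le x\le\pi). \tag{11}$$

*Proof.* By reflection it suffices to treat the plus sign, which we omit. Put
$$s=\int_0^xa^{-1/2},\qquad \sigma=\ell-s,\qquad m=\rho^{1/2}a^{1/4}.$$
Then $H=m^{-2}\partial_sm^2\partial_s$ and $H^\dagger=\rho H\rho^{-1}$. So $Y=m\phi$ and $Z=m\psi/\rho$ both solve $y_{ss}=(k^2+m_{ss}/m)y$. By (6), $Y_sZ-YZ_s=\Phi$.

Near $x=0$, $s^2$ is a smooth coordinate, and $m$ is $s^{\nu+1/2}$ times a smooth positive function of $s^2$. Hence $m_{ss}/m-(\nu^2-\frac14)s^{-2}$ is smooth there. Likewise $m$ is $\sigma^{1/2-\mu}$ times a smooth positive function of $\sigma^2$, and $m_{ss}/m-(\mu^2-\frac14)\sigma^{-2}$ is smooth near $\sigma=0$.

Moreover $Y\sim b_\nu s^{\nu+1/2}$ and $Z\sim b_\mu R^{-1/2}\sigma^{\mu+1/2}$, where $b_\alpha>0$ depends only on $\alpha$. Apply Lemma 2 to $Y$ and $Z$, and evaluate their Wronskian at $s=\ell/2$. This gives the upper bound and (10).

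For $\sigma\le\ell/2$, integrate $(Y/Z)_s=\Phi/Z^2$ from the midpoint:
$$|Y/Z|\le C|k|^{\mu-\nu}+C|\Phi|\int_\sigma^{\ell/2}\omega(t)^{-2\mu-1}e^{-2t\operatorname{Re}k}dt\le C|\Phi|\,\omega(\sigma)^{-2\mu}e^{-2\sigma\operatorname{Re}k}.$$
Multiplying by $|Z|/m$ gives
$$|\phi|\le C|\Phi|(1+|k|\sigma)^{\mu-1/2}e^{-\sigma\operatorname{Re}k}.$$
Since $\sigma\asymp\sqrt{\pi-x}$, this proves (11) on that half. For $s\le\ell/2$, Lemma 2 gives $|\phi|\le Ce^{\ell\operatorname{Re}k/2}$, which implies (11) by (10).

Finally suppose $\Phi(z)=0$. Then $\psi=C\rho\phi$ on $(0,\pi)$, with $C\ne0$. Integration by parts gives $z\int\rho|\phi|^2=-\int a\rho|\phi'|^2$. The boundary terms vanish because they are multiples of $a\phi'\bar\psi$. Since $\Phi(0)=1$, it follows that $z<0$.

Differentiating $\Phi(z)=1+z\int_0^\pi(1-zV)^{-1}1$ gives
$$\Phi'(z)=\int_0^\pi\phi\psi=C\int_0^\pi\rho\phi^2\neq0.$$
By reduction of order, every solution bounded at $0$ is a multiple of $\phi$. So the zeros of $\Phi$ are simple and form the set $-\Sigma_+$. As $\Phi$ has order at most $\frac12$, Hadamard's theorem gives (9). ∎

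## 4. Spectrum and completeness

**Proposition 4.** *The spectrum is as described in Theorem 4(a). Put $g_n=\phi(\cdot,z_n)/\Phi_+(z_n)$ and $\psi_n=\psi(\cdot,z_n)$. For $|n|\ge N$,*
$$g_n(\pi)=1,\quad |g_n(x)|\le Ce^{-c|n|\sqrt{\pi-|x|}},\quad \|g_n\|\asymp|n|^{-1},\quad \|g_n\|_{H^1}\asymp|n|, \tag{12}$$
$$\|P_nf\|\asymp\Big|\int f\psi_n\Big|,\qquad \|P_n\|\asymp|\Phi_+(z_n)|/|n| . \tag{13}$$

*Proof.* In narrow sectors around the two real half-axes, Lemma 3 shows that one term of $D(z)$ dominates the other. So $D$ has no large zeros there.

In the rest of the upper half-plane write $z=k^2$, with both $k$ and $-ik$ in a proper sector. Let $\log\Phi_\pm$ be the branches on $\mathbb C\setminus(-\infty,0]$ that are real on the positive axis. By (10),
$$F(k):=\log\Phi_+(k^2)-\log\Phi_-(-k^2)=(\ell_++i\ell_-)k-\tfrac\kappa2-2\pi i\gamma+ck^{-1}+O(k^{-2}).$$
Cauchy's estimate in a slightly larger sector gives $F'(k)\to\ell_++i\ell_-$.

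The zeros of $D$ are the solutions of $F(k)\in2\pi i\mathbb Z$. By Rouché's theorem, the large ones consist of one simple root $k_n$ of $F(k)=2\pi in$ for each large positive $n$. Squaring gives (5). The lower half-plane follows by conjugation. Also
$$|D'(z_n)|=\big|\Phi_+(z_n)F'(k_n)/(2k_n)\big|\asymp|\Phi_+(z_n)|/n .$$

The pointwise bound in (12) is (11), and it implies $\|g_n\|\le C/n$. Lemma 1 gives $\|g_n\|_{H^1}\le Cn^2\|g_n\|$, while $1=|g_n(\pi)|^2\le C\|g_n\|\|g_n\|_{H^1}$. These three inequalities give the rest of (12). Applied to $\tilde a$, they give $\|\psi_n\|\asymp|\Phi_+(z_n)|/n$. Now (13) follows from (8). ∎

We twice use a consequence of the Phragmén–Lindelöf principle:

**(PL)** *An entire function of order less than $1$ that is bounded on $\mathbb R$ is constant.*

**Proposition 5.** *If every Riesz projection of $H$ annihilates $f\in L^2$, then $f=0$.*

*Proof.* We first bound the resolvent on the real axis. Let $T$ be the Fourier multiplier $\operatorname{sgn}j$, and let $\hat u_j$ denote orthonormal Fourier coefficients. The commutator $[T,a]$ has matrix entries proportional to $(\operatorname{sgn}j-\operatorname{sgn}l)\hat a_{j-l}$. These vanish unless $|j-l|=|j|+|l|$, so $[T,a]$ is smoothing.

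For real $z$ and $u\in\operatorname{Dom}H$,
$$\operatorname{Im}\langle(H-z)u,Tu\rangle=\sum_j|j||\hat u_j|^2-\frac1{2i}\langle[T,a]u',u'\rangle .$$
Therefore $\|u\|^2\le\|(H-z)u\|\|u\|+C\|u\|_{H^{-2}}^2$. Also $|z|\|u\|_{H^{-2}}\le C\|u\|+\|(H-z)u\|$. Together these give $\|u\|\le C\|(H-z)u\|$ for real $z$ with $|z|$ large.

By hypothesis, $(z-H)^{-1}f$ is entire. The kernel of $V$ has one sign on each arc. The Neumann series therefore gives
$$\|(1-zV)^{-1}g\|_\infty\le\big(\Phi_+(|z|)+\Phi_-(|z|)\big)\|g\|_\infty\le Ce^{C\sqrt{|z|}}\|g\|_\infty,$$
and the same holds for $V^t$. By (7), each function $\langle(z-H)^{-1}f,h\rangle$ is an entire quotient of entire functions of order at most $\frac12$. So it has order at most $\frac12$, and by (PL) it is constant.

Thus a single vector $v$ satisfies $(z-H)v=f$ for all $z$. This forces $v=0$ and $f=0$. ∎

Applied to $\tilde a$, that is, to $H^*$, Proposition 5 says that the root vectors of $H$ are complete. This finishes the proof of Theorem 4(a).

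**Proof of Theorem 4(d).** Suppose $\Sigma_+=\Sigma_-$, so that $\Phi_+=\Phi_-=\Phi$. We argue as in [BLM1, BMR]. By (9), $|\Phi(z)|=|\Phi(-z)|$ only when $\operatorname{Re}z=0$. On that line,
$$D(i\lambda)=2i|\Phi(i\lambda)|\sin\Theta(\lambda),\qquad \Theta(\lambda)=\sum_{\xi\in\Sigma_+}\arctan(\lambda/\xi). \tag{14}$$
Since $\Theta'>0$, all zeros are simple.

Conversely, suppose all zeros of $D$ are imaginary. The function $D$ is real on $\mathbb R$, has order at most $\frac12$, and has a simple zero at $0$, since $D'(0)=2\pi$. By Hadamard's theorem it is odd. Hence $\Phi_+-\Phi_-$ is odd. By Lemma 3 this difference is bounded on the negative axis, and so on all of $\mathbb R$. By (PL) it vanishes.

If $a$ is odd, then $\check a=a$. If $a$ is $\pi$-antiperiodic, then $\check a=\tilde a$. In both cases $\Phi_-=\Phi_+$. ∎

**Proof of Theorem 1(c).** Here $\nu=\mu=1/\varepsilon$, $\kappa=0$ and $\ell_\pm=2\beta/\sqrt\varepsilon$. For $k^2=i\lambda$ we have $F(k)=2i\Theta(\lambda)$, and $\Theta(\lambda_n)=\pi n$ by (14). So $z_n=i\lambda_n$ with the same index, and (5) gives the first formula in (3). The second follows from (10) and (13), since $\ell_+\operatorname{Re}k_n=\pi n+O(1)$. ∎

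As a check, Weir's table for $\varepsilon=1$ gives $\lambda_n-\pi^2(n+\frac12)^2/(2\beta^2)\approx-0.171$ for each of $n=3,4,5$.

## 5. Recovering the modes from a short time interval

Let $e_n$ be a unit eigenfunction for $z_n$, $|n|\ge N$. Let $\Pi$ be the finite-rank Riesz projection for the remaining eigenvalues, and let $p$ be the characteristic polynomial of $H$ on $\operatorname{Ran}\Pi$.

By (5), $\operatorname{Im}z_n=An^2+A'n+O(1)$ for $n>0$, with $A>0$. After increasing $N$, we therefore have
$$|\operatorname{Im}z_m-\operatorname{Im}z_n|\ge c(m-n)^2 . \tag{15}$$
For the BOS equation the eigenvalues are all simple and imaginary. In that case we let $n$ run over $\mathbb Z$ and take $\Pi=0$, $p=1$.

**Lemma 6.** *Let the functions $h_n\in C^1_c(\mathbb R)$ be bounded in $C^1$ and supported in a fixed bounded interval. Put $\varphi_n(s)=h_n(s)e^{\pm is\operatorname{Im}z_n}$, with a fixed sign. For vectors $b_n$ in a Hilbert space $Y$, and $v\in L^2(\mathbb R;Y)$,*
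$$\int\Big\|\sum\varphi_nb_n\Big\|_Y^2ds\le C\sum\|b_n\|_Y^2,\qquad \sum\Big\|\int\varphi_nv\,ds\Big\|_Y^2\le C\int\|v\|_Y^2\,ds .$$

*Proof.* One integration by parts and (15) give $|\int\varphi_n\bar\varphi_m|\le C(1+|m-n|)^{-2}$. Schur's test gives the first inequality. The second follows by duality. ∎

Let $u$ be a solution on $I$. The distributional identity $\frac d{dt}\langle u,v\rangle=\langle u,H^*v\rangle$ holds for smooth $v$, and hence for all $v\in\operatorname{Dom}H^*$ by Lemma 1. Take $v$ in the ranges of $P_n^*$ and $\Pi^*$. We find $c_n\in\mathbb C$ and $u_*\in\operatorname{Ran}\Pi$ such that, for almost every $t\in I$,
$$P_nu(t)=c_ne^{z_nt}e_n,\qquad \Pi u(t)=e^{tH}u_* .$$
By Proposition 5 these data determine $u$. In particular, extensions are unique. Moreover, if the series
$$e^{tH}u_*+\sum c_ne^{z_nt}e_n \tag{16}$$
converges in $L^2_{\rm loc}(I'\times\mathbb T)$ for an interval $I'\supset I$, then its sum is a solution extending $u$.

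**Lemma 7.** *For every $\delta>0$ there are functions $\chi_n\in C^1_c(\mathbb R)$, supported in $[-\delta,\delta]$ and bounded in $C^1$ uniformly in $n$, with the following property. For every solution on an open interval containing $[t-\delta,t+\delta]$,*
$$c_ne^{z_nt}e_n=\int\chi_n(s)e^{-z_ns}\,u(t+s)\,ds . \tag{17}$$

*Proof.* Put
$$E_n(\zeta)=\frac{p(z_n+\zeta)}{p(z_n)}\prod_{m\ne n}\Big(1-\frac{\zeta}{z_m-z_n}\Big)=\sum_{j\ge0}E_{n,j}\zeta^j .$$
By (15), uniformly in $n$,
$$|E_n(\zeta)|\le C(1+|\zeta|)^{\deg p}\prod_{j\ge1}\Big(1+\frac{|\zeta|}{cj^2}\Big)^2\le Ce^{C\sqrt{|\zeta|}} .$$
Cauchy's inequality on $|\zeta|=j^2$ gives $|E_{n,j}|\le C^{j+1}(j!)^{-2}$.

Choose $\theta\in C_c^\infty(-\delta,\delta)$ of Gevrey class $3/2$ with $\int\theta=1$. Thus $\|\theta^{(j)}\|_\infty\le C^{j+1}(j!)^{3/2}$. The series
$$\chi_n=\sum_j(-1)^jE_{n,j}\,\theta^{(j)}$$
converges in $C^1$, with a bound independent of $n$. Integration by parts gives
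$$G_n(z):=\int\chi_n(s)e^{(z-z_n)s}ds=E_n(z-z_n)\int\theta(s)e^{(z-z_n)s}ds .$$
So $G_n(z_m)=\delta_{mn}$, and $p$ divides $G_n$.

Let $v\in L^2(\mathbb T)$ be the right side of (17). Then $P_mv=G_n(z_m)c_me^{z_mt}e_m$, and $\Pi v=G_n(H)e^{tH}u_*=0$. Proposition 5, applied to $v-c_ne^{z_nt}e_n$, proves (17). ∎

**Proof of Theorem 4(b), (c).** By (5),
$$\operatorname{Re}z_n=\frac{4\pi^2(\ell_-^2-\ell_+^2)}{(\ell_+^2+\ell_-^2)^2}\,n^2+O(|n|).$$
When $\ell_+=\ell_-=\ell$, it gives more precisely $\operatorname{Re}z_n=\pi\kappa|n|/\ell^2+O(1)$. After increasing $N$ there are three cases.

*Case 1: $\ell_+=\ell_-$ and $\kappa=0$, so that $\operatorname{Re}z_n$ is bounded.* Apply the second inequality of Lemma 6 to (17), with $h_n=\chi_ne^{-s\operatorname{Re}z_n}$. This gives
$$\sum|c_ne^{z_nt}|^2\le C_\delta\int_{t-\delta}^{t+\delta}\|u(s)\|^2ds , \tag{18}$$
so $(c_n)\in\ell^2$. Now apply the first inequality with $h_n=he^{s\operatorname{Re}z_n}$, where $h$ is a cutoff equal to $1$ on $[-\delta,\delta]$. For every $(c_n)\in\ell^2$ and every $t\in\mathbb R$,
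$$\int_{t-\delta}^{t+\delta}\Big\|\sum c_ne^{z_ns}e_n\Big\|^2ds\le C_\delta\sum|c_ne^{z_nt}|^2 . \tag{19}$$
So (16) converges in $L^2_{\rm loc}(\mathbb R\times\mathbb T)$ and satisfies the stated growth bound.

*Case 2: the other non-explosive coefficients, for which $\operatorname{Re}z_n\le-c|n|$.* For $t_0\in I$ and small $\delta$, (17) gives $|c_ne^{z_nt_0}|\le Ce^{\delta|\operatorname{Re}z_n|}$. Hence $|c_ne^{z_nt}|\le Ce^{-c\delta|n|}$ for all $t\ge t_0+2\delta$. Since $t_0$ and $\delta$ are arbitrary, (16) converges on $(t_-,\infty)$. The sum over $n$ stays bounded as $t\to\infty$. This gives the growth bound, because $0$ is an eigenvalue and so $s_H\ge0$.

*Case 3: explosive coefficients, for which $\operatorname{Re}z_n\ge c|n|$.* Choose $n_j$ with $\operatorname{Re}z_{n_{j+1}}\ge10\operatorname{Re}z_{n_j}>0$, and set
$$u(t)=\sum_{j\ge1}10^je^{z_{n_j}t}e_{n_j}\qquad(t<0).$$
By (12), this series and all its time derivatives converge in $H^1$, locally uniformly for $t<0$. At $t_j=-1/\operatorname{Re}z_{n_j}$,
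$$\|u(t_j)\|\ge10^j\Big(e^{-1}-\frac19-\sum_{i\ge1}10^ie^{-10^i}\Big)\ge\frac{10^j}5 .$$
If $u$ extended past $0$, then (17) with $t=\delta$ small would show that $(c_n)$ is bounded. But $c_{n_j}=10^j$. ∎

**Proof of Theorem 1(a), (b).** We are in Case 1, with $\Pi=0$ and $|e^{z_nt}|=1$. So (18) and (19) give the global extension, the representation (2) and the equivalence of norms.

By (12), with $\langle n\rangle=1+|n|$,
$$\|e_n\|_{L^1}\le C\langle n\rangle^{-1},\qquad \|e_n\|_\infty\le C\langle n\rangle,\qquad \|e_n\|_{H^1}\asymp\langle n\rangle^2 .$$
The first bound and Cauchy–Schwarz give absolute convergence in $L^1$. By (8), $\int e_m\psi_n$ is nonzero exactly when $m=n$. Since $\psi_n$ is bounded, $\int u(0)\psi_n=c_n\int e_n\psi_n$. Thus $u(0)$ determines $u$.

If $u\in L^2(J;H^1)$, apply Lemma 6 to (17) with $Y=H^1$. This gives $\sum\langle n\rangle^4|c_n|^2\le C\|u\|^2_{L^2(J;H^1)}$. By Cauchy–Schwarz, $\sum|c_n|\|e_n\|_\infty\le C\|u\|_{L^2(J;H^1)}$. ∎

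## 6. Proof of Theorem 2

We use the following facts from [W2, §§2–4].

- $L$ is essentially self-adjoint on $\mathcal C=\{g\in C^\infty[0,1]:g(0)=0\}$.
- It has an orthogonal basis of real eigenfunctions $f_n(r)=\sum_{j\ge1}v_{n,j}r^j$, with eigenvalues $2\lambda_n/\varepsilon$, $n\ge1$.
- $f_n(e^{ix})$ is an eigenfunction of $H$ for $i\lambda_n$.

Since $f_n(e^{ix})\in H^1$, we have $\sum_j|v_{n,j}|<\infty$. Normalize so that $f_n(e^{ix})=\phi(x,i\lambda_n)$, that is, $f_n(1)=1$. Because $\tilde a=a$,
$$\psi_n(x)=f_n(-e^{-ix}),\qquad \psi_{-n}=\bar\psi_n,\qquad \psi_0=1.$$

**Step 1: $S$ maps eigenfunctions to eigenfunctions.** For $g\in L^2_w$,
$$Sg=-\sum_{j\ge1}(-e^{ix})^j\int_0^1r^jg\,w\,dr .$$
This lies in $L^2(\mathbb T)$, because $\sum_j\|r^j\|_w^2=\int r^2(1-r^2)^{-1}w\,dr<\infty$. By Parseval's identity,
$$\int_{\mathbb T}(Sg)\psi_n\,dx=-2\pi\int_0^1gf_nw\,dr\qquad(n\ge1),$$
and the left side vanishes for $n\le0$. So $P_mSf_n=0$ for $m\ne n$. By Proposition 5, $Sf_n=P_nSf_n$. Then (13) gives $\|Sf_n\|\asymp\|f_n\|_w^2$.

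**Step 2: the size of $f_n$.** Use Weir's Liouville transformation:
$$s=\int_0^r(t-t^3)^{-1/2}dt\in(0,\beta),\qquad m=w^{1/2}(r-r^3)^{1/4},\qquad y=mf_n .$$
Then $\|y\|_{L^2(0,\beta)}=\|f_n\|_w$, and $y_{ss}=(k^2+m_{ss}/m)y$ with $k=i\sqrt{2\lambda_n/\varepsilon}$.

Near $s=0$, $m$ is $s^{-1/2}$ times a smooth positive function of $s^2$. Near $\sigma=\beta-s=0$, it is $\sigma^{1/\varepsilon+1/2}$ times a smooth positive function of $\sigma^2$. So Lemma 2 applies at the two ends, with $\alpha=1$ and $\alpha=1/\varepsilon$ respectively. At each end $y$ is a multiple of the solution in that lemma. At $\sigma=0$ the multiple is independent of $n$, because $f_n(1)=1$.

For imaginary $k$, the solution in Lemma 2 equals
$$C|k|^{-\alpha}\sqrt s\,J_\alpha(|k|s)+O(|k|^{-\alpha-3/2}).$$
Its $L^2$ norm over any fixed subinterval of $[0,b]$ is thus $\asymp|k|^{-\alpha-1/2}$. Consequently the norms of $y$ over $(0,\frac{2\beta}3)$, $(\frac\beta3,\frac{2\beta}3)$ and $(\frac\beta3,\beta)$ are comparable, and
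$$\|f_n\|_w\asymp n^{-1/2-1/\varepsilon}.$$

It follows that
$$\|f_n\|_{\mathcal X}\asymp n^{-1/2-1/\varepsilon}\|f_n\|_w\asymp\|Sf_n\|.$$
So $S$ maps the orthonormal basis $f_n/\|f_n\|_{\mathcal X}$ of $\mathcal X$ to vectors $s_ne_n$ with $|s_n|\asymp1$.

**Step 3: conclusion.** For complex $x$ with $|\operatorname{Re}x|<\pi$, the kernel $K_x(r)=re^{ix}/(1+re^{ix})$ belongs to $\mathcal C$. The operator
$$L=-r(1-r^2)\partial_r^2+2r(r+1/\varepsilon)\partial_r$$
preserves $\mathcal C$. So every $\|L^jK_x\|_w$ is locally bounded in $x$. Hence $|Sg(x)|\le C\|g\|_{\mathcal X}$ locally uniformly in the strip, which gives the extension of $S$.

Expand $g_\pm$ in the orthonormal basis, and note that $\bar e_n$ is a unimodular multiple of $e_{-n}$. Then (4) becomes the general series (2), with equivalent norms. Theorem 1(a) completes the proof. ∎

## 7. Proof of Theorem 3

**(a)** Put $b_n=c_ne_n$. We first show that $\sum\|b_n\|_X^2<\infty$. For $X=L^2$ this is Theorem 1(a). For $X=C(\mathbb T)$, evaluate (17) at $x=\pi$ and apply Lemma 6 to get $\sum|b_n(\pi)|^2<\infty$. By (12), $\|b_n\|_\infty\le C|b_n(\pi)|$ for large $|n|$.

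Since $\varepsilon$ is rational, (3) can be written as
$$\lambda_n=\operatorname{sgn}(n)\,(\alpha m_n^2+d)+O(1/|n|),$$
with $\alpha>0$ and integers $m_n$. Let $Q$ be a product of $j$ distinct odd primes. Each odd prime $q$ has $(q+1)/2\le2q/3$ square residues. So there are at most $(2/3)^jQ$ squares modulo $Q$.

Put $h=2\pi/(\alpha Q)$. Let $A(\zeta)=\sum_lA_l\zeta^l$ be the monic polynomial whose roots are the distinct numbers
$$\exp\big(\pm i(dh+2\pi m^2/Q)\big),\qquad m\in\mathbb Z.$$
Then $h\deg A\le4\pi\alpha^{-1}(2/3)^j$. Fix $j$ so that this is less than $|J|$.

We have $A(e^{i\lambda_nh})=O(1/|n|)$. By Cauchy–Schwarz, the right side of
$$\sum_lA_l\,u(t+lh)=\sum_nA(e^{i\lambda_nh})\,e^{i\lambda_nt}b_n$$
converges absolutely in $X$, so it belongs to $C(\mathbb R;X)$. The identity itself holds in $L^1$ for every $t$.

The first and last coefficients of $A$ are nonzero, so we can solve for the first or the last term on the left. Thus, if $u$ is $X$-continuous on an open interval longer than $h\deg A$, it is $X$-continuous on that interval enlarged by $h$ at each end. Iterating proves (a).

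**(b)** We use the quantitative form of Weyl's theorem [GT, Prop. 4.3]:

*If $|\sum_{n=1}^Me^{2\pi i(\tau n^2+\tau'n)}|\ge\delta M$, then there is an integer $1\le q\le C_\delta$ with $\operatorname{dist}(q\tau,\mathbb Z)\le C_\delta M^{-2}$ and $\operatorname{dist}(q\tau',\mathbb Z)\le C_\delta M^{-1}$.*

We claim that for each compact $K\subset\mathbb R\setminus\{0\}$,
$$\sup_{t\in K}\Big|\sum_{n=1}^Me^{i\lambda_nt}\Big|=o(M). \tag{20}$$
By (3), up to a unimodular factor and an error $O(\log M)$, this is the sum above with $\tau=\varepsilon\pi t/(4\beta^2)$ and $\tau'=\tau/\varepsilon$. If (20) failed, we could pass to a subsequence along which $q$ is constant and $\tau\to\tau_0\ne0$. Then $q\tau_0$ and $q\tau_0/\varepsilon$ would both be integers. This is impossible for irrational $\varepsilon$.

Let $\eta=0$ if $X=C(\mathbb T)$, and $\eta=1$ if $X=L^2$. For $0\le\pm x\le\pi$ and large $\lambda$, the function $z\mapsto\phi(x,z)/\phi(\pm\pi,z)$ is holomorphic on $|z-i\lambda|<\lambda/2$. By (11), it is bounded there by $Ce^{-c\sqrt{\lambda(\pi-|x|)}}$. Since $(\lambda_{n+1}-\lambda_n)/\lambda_n=O(1/n)$, Cauchy's estimate gives
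$$\|g_n\|_X\le Cn^{-\eta},\qquad \|g_{n+1}-g_n\|_X\le Cn^{-\eta-1}. \tag{21}$$

Consider the solutions
$$W_M(t)=M^{\eta-1}\sum_{M<n\le2M}e^{i\lambda_nt}g_n .$$
They have three properties.

1. For each compact $K\not\ni0$, $\sup_K\|W_M(t)\|_X\to0$. This follows from (20), (21) and summation by parts.
2. The coefficient sequence of $W_M$ in (2) has $\ell^2$ norm $O(M^{-1/2})$, by (12).
3. $\|W_M(0)\|_X\ge c_*>0$. Indeed $W_M(0,\pi)=M^\eta$, which settles the case $\eta=0$. For $\eta=1$, use $\|W_M(0)\|_{H^1}\le CM^2$ and $\|v\|_\infty^2\le C\|v\|\|v\|_{H^1}$.

Start from $u_0=0$ and $t_0=-1$. Given $u_{j-1}$ and $t_{j-1}$, choose $B_j$ with $c_*B_j>j+\|u_{j-1}(0)\|_X$. Then choose $M_j$ so large that $B_jW_{M_j}$ has coefficient norm at most $2^{-j}$, and has $X$-norm at most $2^{-j}$ for $|t_{j-1}|\le|t|\le j$.

Put $u_j=u_{j-1}+B_jW_{M_j}$. Since $\|u_j(0)\|_X>j$, continuity gives $t_j\in(t_{j-1}/2,0)$ with $\|u_j(t_j)\|_X>j$.

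By Theorem 1(a), the $u_j$ converge to a solution $u$. The convergence is locally uniform in $X$ on $\mathbb R\setminus\{0\}$. Finally $\|u(t_j)\|_X\ge j-1$ and $t_j\uparrow0$. ∎
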